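\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=3.2cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Hy}{\mathbf{H}}
\newcommand{\tM}{\widetilde M}
\newcommand{\aPO}{\mathbf{PO}}
\newcommand{\aO}{\mathbf{O}}
\newcommand{\aSO}{\mathbf{SO}}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[The trace field of a gluing]{A short proof of Mila's theorem on the trace field of a gluing}
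\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mila proved that the adjoint trace field of a gluing of hyperbolic manifolds is the field of definition of the gluing isometry.
We give a short proof, which checks that the two fields are fixed by the same automorphisms of $\C$.
It needs no ambient group for the glued manifold, makes no distinction between separating and non-separating gluings, and shows at the same time that the field of definition is well defined.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Gromov and Piatetski-Shapiro \cite{GPS} obtained nonarithmetic hyperbolic manifolds in every dimension by gluing pieces of arithmetic ones along their totally geodesic boundaries.
Variants of their construction, due to Raimbault \cite{Raimbault} and to Gelander and Levit \cite{GL}, give large families of commensurability classes.

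A basic commensurability invariant of such a manifold is Vinberg's \emph{adjoint trace field} \cite{Vinberg}.
For Kleinian groups, the behaviour of the related invariant trace field under amalgamation was studied by Neumann and Reid \cite{NR}.
In dimension at least $4$, Emery and Mila \cite[Th.~2.7]{EM} showed that gluing arithmetic pieces enlarges the adjoint trace field by a multiquadratic extension.
The exact answer, for arbitrary pieces, is the main theorem of \cite{Mila} (the terms are defined in Section~\ref{sec:background}):

\begin{theorem}[{Mila \cite[Th.~3.1]{Mila}}]\label{th:intro}
For an interbreeding or a closing up along an isometry $\varphi$, the trace field is the field of definition of $\varphi$.
\end{theorem}

The purpose of this note is to simplify its proof.
The argument in \cite{Mila} has three stages.
\begin{enumerate}
\item A sequence of normalizations shows that all extensions of $\varphi$ to hyperbolic space have the same field of definition \cite[Lem.~2.2]{Mila}.
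\item The glued manifold is given a model over its own trace field, which is compared with the models of the pieces \cite[Lem.~3.2]{Mila}.
This rests on Vinberg's theorem \cite[Th.~1]{Vinberg} and on the identification of the ambient group as the group of a quadratic form.
\item A particular extension is built from that model and analysed, with separate arguments for interbreeding and closing up.
\end{enumerate}

We start instead from an \emph{arbitrary} extension, and show that an automorphism of $\C$ over the trace fields of the pieces fixes it exactly when it fixes the traces of the gluing.
Stage (1) then becomes a corollary.
Stage (2) is replaced by the fact that $\tr(X^*X)=0$ implies $X=0$.
The two cases of stage (3) merge, because all we need about the generators of the glued group is that each conjugates the group of a piece onto the group of a piece.
Apart from elementary algebra and covering theory, the proof uses only the density theorems of Borel and of Gromov and Piatetski-Shapiro, both of which also underlie \cite{Mila}.

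Several ingredients have earlier sources, although we prove them all.
Automorphisms of $\C$ are applied to an extension in \cite[Prop.~5.8]{Mila}, to derive a consequence of Theorem~\ref{th:intro}.
Lemma~\ref{lem:fixed}(1) is a form of the standard descent principle used throughout \cite{Mila}.
The idea behind Lemma~\ref{lem:fixed}(2), recovering a matrix from its traces against a large group, goes back to Burnside and is the usual route to fields of definition; see \cite{Vinberg}, \cite[\S12.2]{DM} and \cite[\S3.2]{MR}.
Lemma~\ref{lem:reflection} is known from \cite[Prop.~2.2]{EM} and \cite[Prop.~3.9]{Mila-PhD}, and our proof adapts the former.
Lemma~\ref{lem:generators} is the easy half of van Kampen's theorem, proved by a classical connectedness argument \cite[Th.~I.8.10]{BH}.

Section~\ref{sec:background} contains the definitions and the two density theorems.
The proof is in Section~\ref{sec:main}, and Section~\ref{sec:corollaries} records some by-products.

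\section{Gluings, extensions and their fields}\label{sec:background}

Fix $n\geq 2$.
A \emph{manifold} is a connected complete hyperbolic $n$-manifold of finite volume whose boundary, possibly empty, is totally geodesic and of finite volume.

For a real quadratic form $f$ of signature $(n,1)$, put
\[
\Hy_f=\{x\in\R^{n+1}\mid f(x)=-1\}/\{\pm1\},\qquad G_f=\aPO_f(\C)=\aO_f(\C)/\{\pm I\}.
\]
The identity component $G_f^\circ$ is the image of $\aSO_f(\C)$.
We regard an isometry $\Hy_f\to\Hy_{f'}$ as a real matrix $A$, taken up to sign, with $f'\circ A=f$.
Any manifold can be written as $\Gamma\bs\tM$, where the universal cover $\tM\subset\Hy_f$ is a convex set bounded by disjoint hyperplanes and $\Gamma\subset\aPO_f(\R)$ is the \emph{monodromy group}.
Its \emph{trace field} is generated over $\Q$ by the numbers
\[
\tr\Ad\gamma=\tfrac12\bigl((\tr A)^2-\tr(A^2)\bigr),\qquad \gamma=\pm A\in\Gamma .
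\]
The pair $(\tM,\Gamma)$ is a \emph{model} if $f$ has coefficients in the trace field $F$ and $\Gamma\subset\aPO_f(F)$.

Call a subgroup $\Delta\subset G_f$ \emph{dense} if its Zariski closure contains $G_f^\circ$; then $\Delta\cap G_f^\circ$ is dense too.
Since $n+1\geq3$, only scalar matrices commute with the Lie algebra $\mathfrak{so}_f$.
Hence $\Ad$ is injective on $G_f$, and a dense subgroup has trivial centralizer.
We quote two results about a manifold $\Gamma\bs\tM$ with non-empty boundary.
\begin{itemize}
\item[(D1)] The group $\Gamma$ is dense \cite[Cor.~1.7.B]{GPS}.
\item[(D2)] Let $R\subset\partial\tM$ be a hyperplane, and let $L\subset\C^{n+1}$ be the line spanned by its normal vector.
Then the Zariski closure of $\Stab_\Gamma(R)$ contains the image of the group $\aSO(L^\perp)$, acting trivially on $L$.
\end{itemize}
As $\Stab_\Gamma(R)$ is a lattice in the isometry group of $R$, statement (D2) is Borel's density theorem \cite{Borel} when $n\geq3$.
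When $n=2$ it holds because $\aSO(L^\perp)\cong\C^\times$, in which every infinite subgroup is Zariski-dense.

The next two definitions are those of \cite[\S2]{Mila}.

\begin{definition}
Let $M_1,M_2$ be manifolds, either disjoint or equal, and let $\varphi\colon N_1\to N_2$ be an isometry between boundary components $N_i\subset\partial M_i$.
Let $M$ be the manifold obtained by identifying each $x\in N_1$ with $\varphi(x)$.
It is called an \emph{interbreeding} if $M_1$ and $M_2$ are disjoint, and a \emph{closing up} if they are equal.
\end{definition}

\begin{definition}
Let $k_i$ be the trace field of $M_i$, and let $k=k_1k_2$.
An \emph{extension} of $\varphi$ consists of models $(\tM_i,\Gamma_i)$ of $M_i$ in $\Hy_{f_i}$, hyperplanes $R_i\subset\partial\tM_i$ covering $N_i$, and an isometry $\phi\colon\Hy_{f_1}\to\Hy_{f_2}$ that restricts to a lift $R_1\to R_2$ of $\varphi$.
The two models may differ even when $M_1=M_2$.
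The \emph{field of definition} $k_\phi$ is the smallest subfield of $\R$ containing $k$ over which the isomorphism
\[
\Phi\colon\aPO_{f_1,\R}\to\aPO_{f_2,\R},\qquad g\mapsto\phi g\phi^{-1},
\]
is defined.
\end{definition}

Models of the pieces are thus part of the data in the theorem; for their existence see \cite[\S2]{Mila}.
The field of definition of $\varphi$ is by definition the common value of the fields $k_\phi$.
We do not assume that there is a common value, since this will follow from the proof.

An automorphism $\sigma\in\Aut(\C/k)$ acts on vectors and matrices entry by entry.
For $f$ over $k$, it preserves $G_f$ and $G_f^\circ$ and commutes with $\tr\Ad$.
To \emph{fix} a group or a field will always mean to fix each of its elements.
For instance, $\sigma$ fixes $\Gamma_1$ and $\Gamma_2$.

The field $k_\phi$ is generated over $k$ by the coefficients of the comorphism of $\Phi$, written in $k$-bases of the two coordinate rings.
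Applying $\sigma$ to these coefficients turns $\Phi$ into $\sigma\circ\Phi\circ\sigma^{-1}$, which is conjugation by $\sigma(\phi)$.
Since $G_{f_1}$ has trivial centre,
\begin{equation}\label{eq:def}
\sigma\text{ fixes }k_\phi\iff\sigma(\phi)=\phi. \tag{$*$}
\end{equation}

\section{Main Theorem}\label{sec:main}

We prove Theorem~\ref{th:intro} in the following form.

\begin{theorem}\label{th:main}
Let $M$ be an interbreeding or a closing up along $\varphi$, and let $K$ be its trace field.
Then $K=k_\phi$ for every extension $\phi$ of $\varphi$.
\end{theorem}

The first lemma gives two ways of recognizing that an element is fixed.

\begin{lemma}\label{lem:fixed}
Let $f,f'$ be forms over $k$ of signature $(n,1)$, and suppose that $\sigma\in\Aut(\C/k)$ fixes a dense subgroup $\Delta\subset G_f$.
\begin{enumerate}
\item If $\theta\colon\Hy_f\to\Hy_{f'}$ is an isometry and $\sigma$ fixes $\theta\Delta\theta^{-1}$, then $\sigma(\theta)=\theta$.
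\item If $g\in G_f^\circ$ and $\sigma$ fixes $\tr\Ad(\delta g)$ for all $\delta\in\Delta$, then $\sigma(g)=g$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The element $\theta^{-1}\sigma(\theta)\in G_f$ centralizes $\Delta$, so it is trivial.

(2) Put $h=\sigma(g)\in G_f^\circ$ and $X=\Ad g-\Ad h$.
The hypothesis says that $\tr(\Ad(x)X)=0$ for all $x\in\Delta$.
By density this holds for all $x\in G_f^\circ$.
We have no further use for $\sigma$, so we may pass to complex coordinates in which $f$ is a sum of squares.
Then $G_f^\circ$ is stable under the conjugate transpose $x\mapsto x^*$, and $\Ad(x^*)=(\Ad x)^*$ for the Hermitian product $\tr(Y^*Z)$ on $\mathfrak{so}_f$.
Taking $x=g^*$ and $x=h^*$ and subtracting gives $\tr(X^*X)=0$.
Thus $X=0$, and $g=h$.
\end{proof}

The second lemma lets us choose the side of $R_2$ to which $\tM_1$ is sent.

\begin{lemma}\label{lem:reflection}
Every $\sigma\in\Aut(\C/k)$ fixes the reflection $\rho$ in $R_1$.
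\end{lemma}

\begin{proof}
Let $L$ be the line normal to $R_1$.
The group $\Stab_{\Gamma_1}(R_1)$ preserves $L$ and is fixed by $\sigma$, so it preserves the non-isotropic line $\sigma(L)$.
By (D2), so does $\aSO(L^\perp)$.
This group acts on $\sigma(L)$ by signs and is connected, so it acts trivially.
As $\dim L^\perp\geq2$, all its fixed vectors lie in $L$.
Hence $\sigma(L)=L$, that is, $\sigma(\rho)=\rho$.
\end{proof}

The last lemma contains all the geometry that we need.

\begin{lemma}\label{lem:generators}
Let $\psi$ be an extension of $\varphi$ such that $\psi\tM_1$ and $\tM_2$ lie on opposite sides of $R_2$.
Put $\Delta_1=\psi\Gamma_1\psi^{-1}$ and $\Delta_2=\Gamma_2$.
Then $M$ has a monodromy group $\Gamma\subset\aPO_{f_2}(\R)$ that contains $\Delta_1$ and $\Delta_2$, and is generated by elements $\gamma$ satisfying $\gamma\Delta_i\gamma^{-1}=\Delta_j$ for some $i,j\in\{1,2\}$ depending on $\gamma$.
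\end{lemma}

\begin{proof}
Let $T_1$ and $T_2$ be the interiors of $\psi\tM_1$ and $\tM_2$.
The set $U=T_1\cup R_2\cup T_2$ is open and simply connected.
Since $\psi$ lifts $\varphi$, the covering maps of the two pieces combine into a local isometry from $U$ onto $\Int M$.
Lifting it, we may place $\tM$ in $\Hy_{f_2}$ so that $U\subset\tM$ and the covering $\tM\to M$ extends this map.
Let $\Gamma$ be the deck group, and let $N\subset M$ be the image of $N_2$.
Each $T_i$ covers the component $\Int M_i$ of $\Int M-N$.
It is therefore a component of the preimage of $\Int M-N$, and its stabilizer in $\Gamma$ is its own deck group $\Delta_i$.

Let $H$ be the subgroup generated by the $\gamma\in\Gamma$ with $\gamma U\cap U\neq\emptyset$.
The open sets $HU$ and $(\Gamma-H)U$ are disjoint and cover the connected set $\Int\tM$, so $H=\Gamma$.
For such a generator $\gamma$, the open set $\gamma U\cap U$ is not contained in $\gamma R_2\cup R_2$, so some $\gamma T_i$ meets some $T_j$.
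These two components are then equal, and so are their stabilizers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\psi$ be whichever of $\phi$ and $\phi\rho$ satisfies the hypothesis of Lemma~\ref{lem:generators}, and take $\Delta_1,\Delta_2\subset\Gamma$ from that lemma.
These inclusions give $k\subset K$, and both $\Delta_i$ are dense by (D1).
Every subfield $F\subset\C$ is the fixed field of $\Aut(\C/F)$.
So by \eqref{eq:def} and Lemma~\ref{lem:reflection} it suffices to show, for $\sigma\in\Aut(\C/k)$, that
\[
\sigma(\psi)=\psi\iff\sigma\text{ fixes }K.
\]

Suppose that $\sigma(\psi)=\psi$.
Then $\sigma$ fixes $\Delta_1$ and $\Delta_2$, so by Lemma~\ref{lem:fixed}(1) it fixes the generators of $\Gamma$.
Hence it fixes $\Gamma$, and therefore $K$.

Suppose that $\sigma$ fixes $K$.
By Lemma~\ref{lem:fixed}(2) with $\Delta=\Gamma_2$, it fixes $\Gamma\cap G_{f_2}^\circ$.
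This group contains $\psi(\Gamma_1\cap G_{f_1}^\circ)\psi^{-1}$, so $\sigma(\psi)=\psi$ by Lemma~\ref{lem:fixed}(1).
\end{proof}

\section{Corollaries}\label{sec:corollaries}

We keep the notation of the last proof.
The facts established in the first two stages of Mila's argument now come out as consequences.

\begin{corollary}
The field $k_\phi$ depends only on $\varphi$.
Moreover, $(\tM,\Gamma)$ is a model of $M$, and $\aPO_{f_1}$ and $\aPO_{f_2}$ are isomorphic over $K$.
\end{corollary}

\begin{proof}
The first and last claims follow from $k_\phi=K$.
We saw that $\Aut(\C/K)$ fixes $\Gamma$, which means that $\Gamma\subset\aPO_{f_2}(K)$.
\end{proof}

The proof also gives two explicit generating sets for the trace field.

\begin{corollary}\label{cor:explicit}
Let $\phi=\pm A$ be an extension of $\varphi$.
\begin{enumerate}
\item The field $K$ is generated over $k$ by the products of two entries of $A$, squares included.
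\item It is generated over $\Q$ by the numbers $\tr\Ad(\delta_2\delta_1)$ with $\delta_i\in\Delta_i$.
\end{enumerate}
\end{corollary}

\begin{proof}
An automorphism $\sigma$ fixes the products in (1) if and only if $\sigma(A)=\pm A$, so (1) follows from \eqref{eq:def}.
The field generated by the traces in (2) lies between $k$ and $K$.
An automorphism fixing it fixes $\Delta_1\cap G_{f_2}^\circ$ by Lemma~\ref{lem:fixed}(2), hence $\psi$ by Lemma~\ref{lem:fixed}(1), and hence $K$.
\end{proof}

\begin{example}
Let $f_i=f_0(x_0,\dots,x_{n-1})+a_ix_n^2$ with $a_i>0$, and suppose that $\varphi$ lifts to the identity map of the hyperplane $\{x_n=0\}$.
Then $A=\diag(1,\dots,1,\sqrt{a_1/a_2})$ is an extension, and Corollary~\ref{cor:explicit} gives $K=k(\sqrt{a_1a_2})$.
This is the formula of \cite[Cor.~4.2]{Mila} for the manifolds of Gromov and Piatetski-Shapiro.
\end{example}

\end{document}
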